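\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\br}{\mathbf r}

\begin{document}
\title{Growth of Balanced Presentations of the Trivial Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A presentation is balanced if it has as many relators as generators. We count the balanced presentations of the trivial group and describe a typical one. For every $k\ge2$, the number of those with $k$ generators and total length $N$ is asymptotic to $c\,(2k-1)^N/\sqrt N$, where $c>0$ depends only on $k$ and the parity of $N$.

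In almost all of them, $k-1$ of the relators are short and define $\Z$ or a generalized Baumslag--Solitar group from an explicit list, and the last relator is an arbitrary word generating the abelianization of this group. Thus a slight extension of the Miller--Schupp construction, a standard source of potential counterexamples to the Andrews--Curtis conjecture, accounts for almost every balanced presentation of the trivial group.
\end{abstract}

2020 Mathematics Subject Classification: 20F05 (Primary) 20P05, 20F65, 05A16 (Secondary)

\tableofcontents

\section{Introduction}

Let $F$ be the free group with basis $X=\{x_1,\dots,x_k\}$, $k\ge2$. A \emph{balanced presentation of length $N$} is an ordered $k$-tuple of cyclically reduced words whose lengths add up to $N$. Their number has order $N^{k-1}(2k-1)^N$. We write $T_{k,N}$ for the set of those which define the trivial group.

A word $w$ is primitive exactly when $\langle X\mid w\rangle$ is free of rank $k-1$. Puder and Wu \cite{PW} counted these words. They showed that for $k\ge3$ almost all of them are primitive for a visible reason: up to conjugation, some letter occurs once. We treat the same two questions when $k$ relators remove all $k$ generators. Their main tool, Whitehead's algorithm, is no longer available. That elementary moves reduce every element of $T_{k,N}$ to $(x_1,\dots,x_k)$ is the Andrews--Curtis conjecture \cite{AC}, and the number of moves needed can exceed any fixed tower of exponentials \cite{Bri,Lis}.

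Short elements of $T_{2,N}$ have been enumerated by computer \cite{MM,HR}. By the theorem of Gromov and Ol'shanskii \cite{Ols} that almost every group is infinite and hyperbolic, $|T_{k,N}|=o(N^{k-1}(2k-1)^N)$. In the other direction, the tuples $(x_1,\dots,x_{k-1},w)$, where $x_k$ has exponent sum $\pm1$ in $w$, give a lower bound of order $(2k-1)^N/\sqrt N$. We know of no earlier determination of the order of growth.

\begin{thm}\label{thm:count}
For every $k\ge2$ there are positive constants $c_{k,0}$ and $c_{k,1}$ such that
\[
|T_{k,N}|=(1+o_N(1))\cdot c_{k,\,N\bmod2}\cdot\frac{(2k-1)^N}{\sqrt N}.
\]
\end{thm}

The count comes with a description of the generic element. Miller and Schupp \cite{MiS} observed that $\langle a,t\mid ta^nt^{-1}=a^{n+1},\,w\rangle$ is trivial whenever $t$ has exponent sum $\pm1$ in $w$. Call a group a \emph{Miller--Schupp group} if it is isomorphic to $\Z$ or to
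\begin{equation}\label{eq:MS}
\left\langle a_1,\dots,a_s,t\ \middle|\ a_i^{p_i}=a_{i+1}^{q_i}\ (i<s),\ \ ta_s^{p_s}t^{-1}=a_1^{q_s}\right\rangle,
\end{equation}
where $s\ge1$ and the $p_i,q_i$ are nonzero integers with $|\prod p_i-\prod q_i|=1$. Such a group has abelianization $\Z$, and every element generating the abelianization normally generates the group (Lemma \ref{lem:MS}). A one-relator example with $s=2$ is $\langle a,t\mid(t^{-1}a^3ta^{-2})^3=a^2\rangle$.

\begin{thm}\label{thm:generic}
Let $k\ge2$. Choose an element of $T_{k,N}$ uniformly at random and delete a longest relator. Let $\br$ be the remaining tuple and $|\br|$ its total length.
\begin{enumerate}
\item There are $c,C>0$, depending only on $k$, such that $\PP(|\br|\ge L)\le Ce^{-L^c}$ for all $L$ and $N$.
\item With probability tending to $1$ as $N\to\infty$, the group $\langle X\mid\br\rangle$ is a Miller--Schupp group.
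\end{enumerate}
\end{thm}

\begin{rem}
Let $\M_k$ be the set of $(k-1)$-tuples of cyclically reduced words which present Miller--Schupp groups. For $\br\in\M_k$ let $\chi_\br\colon F\to\Z$ be an epimorphism killing $\br$, and put $\nu(\br)=(\chi_\br(x_1),\dots,\chi_\br(x_k))$. Put $\epsilon(\nu,N)=1$ if $\nu$ has an even coordinate, and $\epsilon(\nu,N)=1-(-1)^N$ otherwise. The proof gives
\begin{equation}\label{eq:const}
c_{k,\,N\bmod2}=k\sqrt{\frac{2(k-1)}{\pi}}\ \sum_{\br\in\M_k}\frac{\epsilon(\nu(\br),N)}{\|\nu(\br)\|_2\,(2k-1)^{|\br|}},
\end{equation}
and the limiting probability of each $\br$ is proportional to its term in this series.
\end{rem}

The same estimates apply to finite groups.

\begin{cor}\label{cor:finite}
The number of balanced presentations of length $N$ which define a finite group has order $(2k-1)^N$.
\end{cor}

We do not settle the Andrews--Curtis conjecture, but we can say what its generic case is.

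\begin{cor}\label{cor:AC}
For each $n\ge1$, the presentations $(x_1x_2^nx_1^{-1}x_2^{-n-1},x_3,\dots,x_k,w)$ form a proportion of $T_{k,N}$ which stays bounded away from $0$ as $N\to\infty$. The Andrews--Curtis conjecture holds for a proportion $1-o_N(1)$ of $T_{k,N}$ if and only if, for each $\br\in\M_k$, it holds for $(\br,w)$ for almost all long words $w$ with $\chi_\br(w)=\pm1$.
\end{cor}

The proof has two parts. One shows that presentations with two long relators are negligible. It rests on a theorem about random quotients of groups of deficiency at least two, with bounds polynomial in the length of the presentation (Theorem \ref{thm:quot}). The other determines which groups of deficiency one are killed by a single random relator. Section \ref{sec:sums} contains the elementary estimates and states the first part, whose proof is postponed to Section \ref{sec:neg}. Section \ref{sec:proofs} carries out the second part and proves the results above. Section \ref{sec:open} lists some open questions.

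\section{Exponent Sums and Random Words}\label{sec:sums}

For arbitrary nonzero $p_i,q_i$, the abelianization of the group \eqref{eq:MS} is $\Z$ if and only if $|\prod p_i-\prod q_i|=1$. Indeed, this number is the absolute value of the determinant of the relation matrix of the $a_i$.

\begin{lem}\label{lem:MS}
An element $w$ which generates the abelianization of a Miller--Schupp group normally generates the group.
\end{lem}
\begin{proof}
Let $Q$ be the quotient of \eqref{eq:MS} by $w$. Every $a_i$ commutes with a nontrivial power of $a_1$, and $t$ conjugates $a_1^{\prod p_i}$ to $a_1^{\prod q_i}$. So $w$ or $w^{-1}$ conjugates $a_1^{n\prod p_i}$ to $a_1^{n\prod q_i}$ for some $n\ne0$. Hence all the $a_i$ have finite order in $Q$.

Let $p$ be a prime dividing some $p_i$. It divides no $q_i$. The $p$-adic valuations $v_i$ of the orders of the $a_i$ therefore satisfy $v_{i+1}=\max(v_i-v_p(p_i),0)$, with indices modulo $s$, and so all vanish. Primes dividing some $q_i$ are treated in the same way. Thus the orders are prime to all $p_i$ and $q_i$, so the $a_i$ all generate the same subgroup of $Q$, and $t$ normalizes it. Hence $Q$ is solvable. It is also perfect, so it is trivial.
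\end{proof}

A \emph{random word of length $n$} will mean a uniformly chosen cyclically reduced word of that length. The next lemma is a form of the limit theorems of Rivin \cite{Riv} and Sharp \cite{Sha}.

\begin{lem}\label{lem:llt}
Let $\chi\colon F\to\Z$ be given by a nonzero vector $\nu\in\Z^k$, and let $w$ be a random word of length $n$. Then $\PP(\chi(w)=\pm1)\le C/\sqrt n$, where $C$ depends only on $k$. If $\chi$ is fixed and onto, then
\[
\PP(\chi(w)=\pm1)=\frac{\epsilon(\nu,n)+o_n(1)}{\|\nu\|_2}\sqrt{\frac{2(k-1)}{\pi n}}.
\]
\end{lem}
\begin{proof}
Let $a(\theta)=\sum_j\cos(\nu_j\theta)$, and let $\lambda_\pm$ be the roots of $\lambda^2-2a\lambda+2k-1$. By \cite{Riv},
\[
\sum_we^{i\theta\chi(w)}=\lambda_+^n+\lambda_-^n+(k-1)(1+(-1)^n),
\]
where the sum is over cyclically reduced words of length $n$. In particular there are $(2k-1)^n+O(1)$ such words. For some $c=c(k)>0$ we have $|\lambda_\pm|\le(2k-1)e^{-c(k-|a|)}$, and $k-|a|\ge1-|\cos\nu_j\theta|$ for each $j$. Integrating over $\theta$, with $j$ chosen so that $\nu_j\ne0$, gives the first claim.

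If $\chi$ is onto, then $|a|=k$ only at $\theta=0$ and, when all $\nu_j$ are odd, at $\theta=\pi$. Near $0$,
\[
\log\frac{\lambda_+}{2k-1}=-\frac{\|\nu\|_2^2\,\theta^2}{2(k-1)}+O(\theta^4).
\]
Fourier inversion gives the second claim, with the point $\pi$ contributing $(-1)^{n+1}$ times as much as the point $0$.
\end{proof}

Let $Z_s$ denote the lazy random walk on $F$. Each step is trivial with probability $\frac12$ and is otherwise uniform in $X^{\pm1}$.

\begin{lem}\label{lem:transfer}
For each $n\ge1$ there is $s\in[n,8n]$ such that a random word $w$ of length $n$ satisfies $\PP(w\in E)\le32n\,\PP(Z_s\in E)$ for every $E\subseteq F$.
\end{lem}
\begin{proof}
The length $|Z_s|$ changes by at most $1$ at each step and has drift at least $\frac14$. So it reaches $n$ by time $8n$ with probability at least $\frac12$, and $\PP(|Z_s|=n)\ge1/(16n)$ for some $s\in[n,8n]$. Given its length, $Z_s$ is a uniform reduced word, and at least half of these are cyclically reduced.
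\end{proof}

Here is the main estimate. We prove it in Section \ref{sec:neg}.

\begin{prop}\label{prop:neg}
There are $c,C>0$, depending only on $k$, with the following property. Let $r_1,\dots,r_k$ be independent random words of lengths $n_1\le\dots\le n_k$, and let $G=\langle X\mid r_1,\dots,r_k\rangle$. Then
\[
\PP(G\text{ is finite})\le Ce^{-n_{k-1}^c},\qquad\PP(G\text{ is trivial})\le\frac{Ce^{-n_{k-1}^c}}{\sqrt{n_k}}.
\]
\end{prop}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Reduction to groups of deficiency one}

A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element \cite{Osi16}. The following proposition is proved in the rest of this section.

\begin{prop}\label{prop:dich}
Let $G$ have $k$ generators, $k-1$ relators and abelianization $\Z$. Then $G$ is a Miller--Schupp group or has an acylindrically hyperbolic quotient.
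\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:generic} and of the corollaries]
There are $O(n^{k-2})$ ways to choose positive relator lengths with sum $N$ and second largest term $n$. By Proposition \ref{prop:neg}, after decreasing $c$, the number of elements of $T_{k,N}$ with $|\br|\ge L$ is
\begin{equation}\label{eq:tail}
O\big(e^{-L^c}(2k-1)^N/\sqrt N\big).
\end{equation}

Fix a $(k-1)$-tuple $\br$, put $G=\langle X\mid\br\rangle$, and let $f_\br(n)$ be the probability that a random word of length $n$ normally generates $G$. If the abelianization of $G$ is not $\Z$, then $f_\br(n)=0$. If $\br\in\M_k$, then $f_\br(n)=\PP(\chi_\br(w)=\pm1)$ by Lemma \ref{lem:MS}, and Lemma \ref{lem:llt} applies.

In the remaining case $G$ has an acylindrically hyperbolic quotient $Q$. Dividing by its maximal finite normal subgroup, we may assume that this subgroup is trivial \cite{DGO,MO}. Maher and Tiozzo \cite[Thm 1.5]{MT} show that the normal closure of $Z_s$ in such a group is free with probability $1-O(e^{-c'\sqrt s})$, for some $c'>0$. But $Q$ is not free, since its abelianization is cyclic. So $f_\br(n)=o(n^{-1/2})$ by Lemma \ref{lem:transfer}.

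Now sum over the finitely many $\br$ with $|\br|<L$ and over the $k$ positions of the long relator. Let $N\to\infty$ and then $L\to\infty$. If all coordinates of $\nu(\br)$ are odd then $|\br|$ is even, so $\epsilon(\nu(\br),N-|\br|)=\epsilon(\nu(\br),N)$ in all cases. By \eqref{eq:tail}, the series \eqref{eq:const} converges and Theorem \ref{thm:count} holds. The constants are positive because $(x_1,\dots,x_{k-1})\in\M_k$. Theorem \ref{thm:generic} and Corollary \ref{cor:AC} follow from the same estimates.

The upper bound in Corollary \ref{cor:finite} follows by summing the first bound of Proposition \ref{prop:neg}. The lower bound comes from the tuples $(x_1,\dots,x_{k-1},w)$ in which $x_k$ has nonzero exponent sum in $w$.
\end{proof}

\subsection{Ingredients for Proposition \ref{prop:dich}}

For $k=2$, the proposition follows from work of Minasyan--Osin \cite{MO}, Button--Kropholler \cite{BK} and Genevois--Horbez \cite{GH}, except when $G$ is a strictly ascending HNN extension of a non-abelian free group. Those groups virtually surject onto non-elementary hyperbolic groups \cite{SQ}, but we need a quotient of $G$ itself.

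A \emph{generalized Baumslag--Solitar group}, or GBS group, is the fundamental group of a finite graph of infinite cyclic groups.

\begin{lem}\label{lem:GBS}
Proposition \ref{prop:dich} holds when $G$ is a GBS group.
\end{lem}
\begin{proof}
Choose a graph of infinite cyclic groups for $G$ with as few edges as possible. At a vertex of valence one, the edge group then has index at least $2$. If the graph is a point, $G=\Z$. If it is a tree with an edge, two leaves give a surjection $G\to\Z/p*\Z/q$ with $p,q\ge2$. The target has cyclic abelianization, so it is non-elementary hyperbolic.

Otherwise the graph has exactly one circuit. It has no leaf, since a leaf would give a surjection onto $\Z/p*\Z$ with $p\ge2$. So it is a circle, and $G$ has the form \eqref{eq:MS}. As the abelianization is $\Z$, it is a Miller--Schupp group.
\end{proof}

Let $\chi\colon G\to\Z$ be the abelianization map and $K=\ker\chi$. After a change of basis, the generators of $G$ are $t,y_1,\dots,y_{k-1}$, with $\chi(t)=1$ and $\chi(y_i)=0$. Up to conjugation, the relators are words in the elements $y_{i,l}=t^ly_it^{-l}$, $0\le l\le n$, for some $n\ge1$. Let $B$ be the subgroup which these elements generate, and $A$ the subgroup generated by those with $l<n$. Then $G$ is the HNN extension of $B$ along $A$ and $A'=tAt^{-1}$.

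Take the presentation complex with generators $y_{i,l}$ and the $k-1$ rewritten relators. Attach a cylinder over a rose which identifies $y_{i,l}$ with $y_{i,l+1}$. The result is a finite $2$-complex $\X$ with fundamental group $G$ and Euler characteristic $0$. Subdivide so that the middle rose of the cylinder is a subcomplex, and call the components of its preimage in $\widetilde\X$ \emph{walls}. They correspond to the edges of the Bass--Serre tree. Each wall has an integer \emph{height}, which $g\in G$ raises by $\chi(g)$.

Osin \cite{Osi15} proved that a finitely presented group which maps onto $\Z$ and has positive first $\ell^2$-Betti number is acylindrically hyperbolic. \emph{So we assume from now on that $b_1^{(2)}(G)=0$.} By the Euler characteristic, $\widetilde\X$ then has no nonzero $\ell^2$ $2$-cycles. In particular it is contractible, and $G$ is torsion-free of cohomological dimension at most $2$.

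The next proof uses Howie's towers \cite{How}, as in Wise \cite{Wis}.

\begin{lem}\label{lem:LI}
$G$ is locally indicable: every nontrivial finitely generated subgroup maps onto $\Z$.
\end{lem}
\begin{proof}
Say that a finite $2$-complex $Y$ mapping to $\X$ has property $(*)$ if the pullback of $\widetilde\X$ to $Y$ has no nonzero $\ell^2$ $2$-cycles. This property passes to subcomplexes.

It also passes to finite subcomplexes of an infinite cyclic cover of $Y$. Indeed, the boundary map for the cover is a matrix $M(z)$ over $\Z G[z^{\pm1}]$, and $M(1)$ is the boundary map for $Y$. An $\ell^2$-cycle over a finite subcomplex is a Laurent \emph{polynomial} $v(z)$, with $\ell^2$ coefficients, such that $v(z)M(z)=0$. If $v\ne0$, divide it by the largest possible power of $z-1$ and put $z=1$. This contradicts $(*)$ for $Y$.

Suppose that $1\ne H\le G$ is finitely generated with finite abelianization. Attaching finitely many van Kampen diagrams to a wedge of circles gives a finite connected complex $Y_0$ with $b_1(Y_0)=0$, and a combinatorial map $Y_0\to\X$ with $\pi_1$-image $H$. Replace the target by the image of $Y_0$. If this image has a connected infinite cyclic cover, lift the map to it and repeat. Each lift increases the number of vertices in the image, so the process stops.

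It ends at a complex $Y$ with $(*)$ and with $b_1(Y)=0$, so the Euler characteristic of $Y$ is at least $1$. But $H$ is infinite, so the $\ell^2$-Betti numbers of the pullback vanish in degrees $0$ and $2$. Hence the Euler characteristic is at most $0$, a contradiction.
\end{proof}

We shall use two theorems on locally indicable groups.
\begin{itemize}
\item If $H$ is countable and locally indicable, then $\mathbb CH$ lies in a division ring $D(H)$, its division closure in the algebra of operators affiliated with its von Neumann algebra. The $\ell^2$-Betti numbers of free $H$-complexes are the dimensions of homology with coefficients in $D(H)$ (Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JLA}).
\item If $H$ is locally indicable of cohomological dimension at most $2$ and $b_2^{(2)}(H)=0$, then its finitely generated subgroups are of type $FP_2$ (Jaikin-Zapirain and Linton \cite{JL}).
\end{itemize}

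\subsection{The non-ascending case}

Suppose $A\ne B\ne A'$. If $A\cap gAg^{-1}$ is finite for some $g\in G$, then $G$ is acylindrically hyperbolic by \cite{MO}. So assume that all these intersections are infinite. Equivalently, every segment of the Bass--Serre tree has infinite stabilizer. We show that $G$ is a GBS group.

Peterson and Thom \cite[Thm 5.12]{PT} proved that a countable group has vanishing first $\ell^2$-Betti number if it has a finitely generated subgroup of infinite index which has infinite intersection with each of its conjugates. The index $[K:A]$ is the number of edges of a given height, which is infinite. Hence $b_1^{(2)}(K)=0$.

Put $D=D(K)$. The complex $D\otimes_{\Z K}C_*(\widetilde\X)$ has $H_1=H_2=0$. Its $1$-cycles in the walls of height $0$ form a finite-dimensional space, so there is $L\ge1$ such that they all bound between heights $-L$ and $L$. Translating by $t^{\pm L}$, we see that cycles at height $L$ bound in heights $\ge0$, and cycles at height $-L$ bound in heights $\le0$. Call a segment \emph{long} if it consists of $2L+1$ edges with strictly monotone heights.

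\begin{lem}\label{lem:cyclic}
The stabilizer of a long segment is locally cyclic.
\end{lem}
\begin{proof}
Let $H=\langle h_1,\dots,h_p\rangle\le K$, with $h_1\ne1$, fix a long segment. We may assume that its heights run from $-L$ to $L$. Choose vertices $x^-,x,x^+$ in its lowest, middle and highest walls. Choose a path $\alpha^-$ from $x^-$ to $x$ in heights $\le0$, and a path $\alpha^+$ from $x$ to $x^+$ in heights $\ge0$. Join $x^\pm$ to $h_ix^\pm$ by a path $\gamma_i^\pm$ in the wall containing them.

The cycle $\gamma_i^-+(h_i-1)(\alpha^-+\alpha^+)-\gamma_i^+$ bounds a $2$-chain. Write this chain as $S_i^-+S_i^+$, with the two parts in heights $\le0$ and $\ge0$. Then
\[
\psi_i:=\gamma_i^+-(h_i-1)\alpha^++\partial S_i^+=\gamma_i^-+(h_i-1)\alpha^--\partial S_i^-
\]
is a finite $1$-chain in the walls of height $0$, and $\partial\psi_i=(h_i-1)x$.

Suppose $\sum d_i(h_i-1)=0$ with $d_i\in D$. Then $\sum d_i\gamma_i^\pm$ are cycles at heights $\pm L$. By the two formulas, $\sum d_i\psi_i$ bounds both in heights $\ge0$ and in heights $\le0$. There are no nonzero $2$-cycles, so $\sum d_i\psi_i=0$. By linear algebra there is a vector $v$ over $D$ with
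\begin{equation}\label{eq:cob}
\psi_i=(h_i-1)v\qquad(1\le i\le p).
\end{equation}
No finitely supported complex chain $v$ satisfies \eqref{eq:cob}. Such a chain would give $(h_1-1)(\partial v-x)=0$, hence $\partial v=x$, whereas boundaries have augmentation $0$.

Suppose $H$ is not cyclic. Being torsion-free, it has one end or infinitely many. If it has one end, then $H^1(H;\Z K)=0$. The cocycle $h\mapsto(h-1)v$ takes values in finite chains, so \eqref{eq:cob} has a finitely supported solution, a contradiction.

If $H$ has infinitely many ends, it is non-amenable, so $\|\xi\|\le C\sum\|(h_i-1)\xi\|$ for all $\xi\in\ell^2(K)$. Choose projections $e_n\uparrow1$ in the von Neumann algebra such that $ve_n$ is bounded. The inequality shows that $ve_n$ converges in $\ell^2$, and the limit solves \eqref{eq:cob}. Each coordinate of the limit is a square-summable function on $K$ which is constant along all but finitely many edges of the Schreier graph of $H$ on $K$. The components of this graph are infinite, so the function has finite support. This is again a contradiction.
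\end{proof}

By the lemma, having stabilizers with nontrivial intersection is an equivalence relation on long segments. Two long segments which lie in a common segment are equivalent. Given any two long segments, extend them to monotone rays. Either the rays share a subray, or some line contains a subray of each. In both cases the two segments are equivalent.

It follows that a nontrivial element fixing a long segment generates a subgroup commensurable with all its conjugates. By Kropholler \cite{Kro}, a finitely generated group of cohomological dimension at most $2$ with such an infinite cyclic subgroup is a GBS group. Lemma \ref{lem:GBS} finishes this case.

\subsection{The ascending case}

After replacing $t$ by $t^{-1}$ if necessary, $G$ is now the ascending HNN extension of $B$ along an injective endomorphism $\phi(b)=tbt^{-1}$.

First, $B$ is free. The argument is that of Brown and Geoghegan \cite{BG}; see also \cite{FL}. Otherwise the Grushko decomposition of $B$ has one-ended factors, and $\phi$ maps each of them into a conjugate of one of them. So for one such factor $B_1$ there is $g\in G$ with $\chi(g)>0$ and $gB_1g^{-1}\le B_1$. The group $H=\langle B_1,g\rangle$ is an ascending HNN extension of $B_1$. By \cite{JL}, both $B_1$ and $H$ are of type $FP$.

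We have $H^q(B_1;\Z H)=0$ for $q\le1$. The Mayer--Vietoris endomorphism of $H^2(B_1;\Z H)$ is injective, since it is the identity minus a map which shifts the grading given by $\chi$. Hence $H^q(H;\Z H)=0$ for $q\le2$. This is impossible for a group of type $FP$ and cohomological dimension at most $2$.

If $B$ has rank at most $1$, then $G$ is a GBS group. Suppose that the rank is at least $2$ and $\phi$ is onto. If $\phi$ has infinite order in $\mathrm{Out}(B)$, then $G$ is acylindrically hyperbolic \cite[Cor.~1.5]{GH}. If it has finite order, the quotient of $G$ by a central cyclic subgroup contains $B$ with finite index, so it is non-elementary hyperbolic. The next lemma completes the proof of Proposition \ref{prop:dich}.

\begin{lem}
If $B$ is free of finite rank at least $2$ and $\phi$ is not onto, then $G$ is acylindrically hyperbolic.
\end{lem}
\begin{proof}
By Mutanguha \cite{Mut}, $B$ has a nontrivial minimal action on a simplicial tree $S$, with trivial edge stabilizers and no vertices of valence $2$, which admits a $\phi$-equivariant \emph{expanding immersion}. This is an injective map $f\colon S\to S$, taking vertices to vertices, such that $|f^i(e)|\to\infty$ for every edge $e$.

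Letting $t$ act as $f$, we get an action of $G$ on the direct limit $\bigcup_iS_i$, where $S_i=t^{-i}S$. Each $S_i$ is a simplicial tree for $B_i=t^{-i}Bt^i$, and $K=\bigcup B_i$. An edge $e$ of $S$ has length $|f^i(e)|$ in $S_i$. Let $M_i$ be the largest of these lengths. If the axes of two elements of $B_i$ overlap in more than the sum of their translation lengths, then a commutator of the two fixes an edge, so they commute.

\medskip\noindent\textbf{Step 1:} \emph{Some segment $\sigma_0\subset S$ lies in $uS$ for only finitely many cosets $uB\subset K$.}

Choose non-commuting $g_1,g_2\in B$ whose axes cross every orbit of edges, and a segment $\sigma_0$ containing three periods of each axis. View $\sigma_0$ as a path in $S_i$, and encode it as the word whose letters are the $B_i$-orbits of its pairs of consecutive edges. If this word had a period $s\le M_i$, an element of $B_i$ would shift $\sigma_0$ along itself by $s$. This element would commute with both $g_1$ and $g_2$, which is impossible in a free group.

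The critical factorization theorem \cite[Ch.~8]{Lot} says that some cut of a word has local period equal to the least period of the word. So there is an edge $\varepsilon$ of $S_i$ in $\sigma_0$ at which the local period exceeds $M_i$.

If $u\in B_i$ and $\sigma_0\subset uS$, then $\varepsilon$ lies in an edge of $uS$, which we orient along $\sigma_0$. Suppose two different cosets give edges $ue$ and $u'e$ with the same oriented edge $e$ of $S$. Then $\varepsilon$ occupies different positions in these two paths, since otherwise $u'u^{-1}$ would fix it. The two paths leave $\sigma_0$ only at its ends, so the difference of the positions is a local period at $\varepsilon$. It is smaller than $M_i$, a contradiction. Thus the number of cosets is at most the number of orbits of oriented edges of $S$, whatever $i$ is.

\medskip\noindent\textbf{Step 2:} \emph{For some $j\ge1$, some segment $\sigma\supset\sigma_0$ of $S$ lies in no tree $ut^jS$ with $u\in K$.}

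As $ut^jS\subset uS$, Step 1 gives an $i$, independent of $j$, such that $u\in B_i$ whenever $\sigma_0\subset ut^jS$. For each $j$, only finitely many $B_i$-translates of $t^jS$ contain a given edge of $S_i$. For large $j$ their branch points are more than $M_i$ apart in $S_i$, so none of them contains a half-tree of $S$. We may therefore prolong $\sigma_0$ in $S$ so as to leave each of them in turn.

\medskip\noindent\textbf{Step 3:} \emph{A line with bounded overlaps.}

Choose $g\in B$ whose axis $\ell$ contains $\sigma$ within one period. Let $h=ut^n$ with $u\in K$. If $n\ge j$, then $h\ell\subset ut^jS$, so $\ell\cap h\ell$ contains fewer than two periods of $g$. If $n<j$, then in $S_i$, for large $i$, the translation length of $hgh^{-1}$ is at most $M_1^j$ times that of $g$. So either $h\ell=\ell$, or the overlap contains at most $\theta=M_1^j+1$ periods of $g$.

The first case, applied to powers, shows that the stabilizer $E$ of $\ell$ lies in $K$. By Step 1, $E\cap B$ has finite index in $E$, so $E$ is infinite cyclic. Identify $\ell$ with $\mathbb R$ so that $E$ acts by translations and $g$ has translation length $1$. Transport this metric to the other lines $h\ell$.

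\medskip\noindent\textbf{Step 4:} \emph{The projection axioms of Bestvina, Bromberg and Fujiwara.}

For distinct lines $U,V$ in $G\ell$, let $\pi_U(V)\subset U$ be the projection in the tree. Its diameter is at most $\theta$. Put $d_U(V,W)=\operatorname{diam}(\pi_U(V)\cup\pi_U(W))$. If $d_U(V,W)>2\theta$, the two projections are disjoint, so $\pi_V(W)\subset\pi_V(U)$ and $d_V(U,W)\le\theta$.

It remains to check that only finitely many $U$ satisfy $d_U(V,W)>4\theta+4$. Such a line $U=ut^n\ell$ meets the bridge $I$ between $V$ and $W$ in length more than $2\theta+4$. Choose $i\ge j$ with $I\subset S_{i-j}$. By Step 2 we must have $n>-i$. Measured in $S_{i'}$ for large $i'$, a period of $U$ is then at least as long as any edge of $S_i$, because $\ell$ crosses every orbit of edges. So $U\cap I$ still contains a vertex of $S_i$ after we remove length $\theta+1$ from each end. These shortened intervals are disjoint for different $U$, by Step 3. As $I$ contains finitely many vertices of $S_i$, the claim follows.

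By \cite[Thms A, B]{BBF}, these axioms give an action of $G$ on a quasi-tree in which the lines embed isometrically and have uniformly bounded projections to each other. There $g$ is loxodromic. An element which moves two sufficiently distant points of $\ell$ by a bounded amount must lie in $E$, and only finitely many elements of $E$ do so. Hence $g$ is WPD.
\end{proof}

\section{Two Long Relators are Negligible}\label{sec:neg}

We now prove Proposition \ref{prop:neg}. Until its proof at the end of the section, $G$ is given by the generators $X$ and at most $k-2$ relators, of total length $\ell$.

Such a group is acylindrically hyperbolic \cite{Osi15}, so sufficiently long random relators do not kill it. This is not enough for us. We must sum over all $G$, so ``sufficiently long'' has to be polynomial in $\ell$. We must also allow one relator to be so long that it contains the others as subwords. We handle this by taking the quotient in two stages.

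\subsection{An action on a tree}

The vertices of the Bass--Serre tree of an HNN extension have heights, which change by $\pm1$ along each edge. A \emph{turn} is a geodesic of length $2$ whose endpoints have the same height. The next proposition is an effective substitute for Osin's argument. The use of a cocycle to obtain malnormal subgroups goes back to \cite{PT}.

\begin{prop}\label{prop:tree}
There is a homomorphism from $G$ to an HNN extension $\Gamma$, with Bass--Serre tree $\T$ and base vertex $o$, such that the following hold with $c_0=c_0(k)$.
\begin{enumerate}
\item Every turn has trivial stabilizer.
\item Every $x\in X$ moves $o$ by at most $(\ell+2)^{c_0}$.
\item Two words of length at most $(\ell+2)^{c_0}$ generate a free subgroup of $\Gamma$ of rank $2$ acting freely on $\T$.
\item Some $u\in F$ fixes $o$ and has infinite order in $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
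Call a quantity \emph{small} if it is at most a power of $\ell+2$ with exponent depending only on $k$. By Cramer's rule there is an epimorphism $\chi\colon G\to\Z$ with small values on $X$. There is a word $t$ of small length with $\chi(t)=1$. Put $y_i=x_it^{-\chi(x_i)}$. Then $G$ has a presentation on $t,y_1,\dots,y_k$ with at most $k-1$ relators. Up to conjugation, these are words in $y_{i,l}=t^ly_it^{-l}$, $0\le l\le n$, for a small $n\ge1$.

Let $\bar G$ be the largest locally indicable quotient of $G$, let $\bar K\le\bar G$ be the kernel of $\chi$, and let $D=D(\bar G)$. Let $R=D[z^{\pm1}]$, with $z$ central, and let $g\in\bar G$ act on left $R$-modules as $gz^{\chi(g)}$. Define a cocycle $\partial$ from the free group on $t,y_1,\dots,y_k$ to $R^k$ by
\[
\partial t=0,\qquad\partial y_i=e_i,\qquad\partial(gh)=\partial g+g\cdot\partial h.
\]
Let $V$ be the quotient of $R^k$ by the submodule generated by the values of $\partial$ on the relators. Then $\partial$ descends to a cocycle $G\to V$. It descends further to $\bar G$, since $V\rtimes\bar G$ is locally indicable. There are fewer than $k$ relators, so $V$ has positive rank over the Ore domain $R$. In particular $\dim_DV=\infty$.

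For an interval $I$, let $V_I$ be the $D$-span of the $z^le_i$ with $l\in I$, and put $H_I=\{h\in\bar K:\partial h\in V_I\}$. This is a subgroup, and $tH_It^{-1}=H_{I+1}$. It is malnormal in $\bar K$. Indeed, if $a=ha'h^{-1}$ with $1\ne a,a'\in H_I$ and $h\in\bar K$, then
\[
(1-a)\partial h=\partial a-h\,\partial a'\in V_I.
\]
Since $1-a$ is invertible in $D$, we get $h\in H_I$.

Let $\Gamma$ be the HNN extension of $H_{[0,n]}$ in which the stable letter, again called $t$, conjugates $H_{[0,n-1]}$ to $H_{[1,n]}$ as in $\bar G$. The relators of $G$ hold in $\Gamma$. Malnormality gives (1), and $x_i=y_it^{\chi(x_i)}$ gives (2).

If $V_{[0,n-1]}=V_{[0,n]}$, this finite-dimensional space would be invariant under $z$, hence under $z^{-1}$, and so would equal $V$. Thus some $y_{i,n}$ lies outside $H_{[0,n-1]}$. Similarly some $y_{i',0}$ lies outside $H_{[1,n]}$. One of these two elements, or their product, lies outside both subgroups. Call it $u$. The axes of $t$ and $utu^{-1}$ meet only at $o$, which gives (3). Finally, (4) holds because $\bar G$ is torsion-free.
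\end{proof}

\begin{lem}\label{lem:straight}
Fix $b$. Let $P\ge(\ell+2)^{3c_0}$ be an integer which is large in terms of $k$ and $b$, and let $P^{20}\le L\le P^b$. For any vertices $y,y'$ of $\T$, with probability at least $1-e^{-P/2}$ the geodesic $\sigma=[o,Z_Lo]$
\begin{enumerate}
\item has length at least $L/(2P^2)$,
\item shares at most $P^4$ edges with each of $[o,y]$ and $[Z_Lo,Z_Ly']$, and
\item has a turn in its middle third.
\end{enumerate}
\end{lem}
\begin{proof}
The free group of Proposition \ref{prop:tree}(3) is non-amenable and acts freely. So every unit vector in $\ell^2$ of the vertex set is moved by at least an absolute constant $\varepsilon_0$ by one of its two generators. Hence it is moved by at least $\varepsilon_0P^{-1/3}$ by some $x\in X$. The Markov operator of the lazy walk therefore has norm at most $1-1/P$, and
\[
\PP(Z_sv=v')\le e^{-s/P}\qquad\text{for all vertices }v,v'.
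\]
Let $U$ be the union of the segments $[o,xo]$, $x\in X^{\pm1}$. It has at most $P$ vertices, and the walk traces a connected path in the union of the sets $Z_sU$.

Except with probability $(L+1)^2P^2e^{-P}$, the sets $Z_sU$ and $Z_{s'}U$ are disjoint whenever $|s-s'|\ge P^2$. If $Z_so$ projects to the vertex $v$ of $\sigma$, then $v\in Z_{s_1}U\cap Z_{s_2}U$ for some $s_1\le s\le s_2$. So at most $P^2$ times $s$ project to each $v$, which gives (1).

The vertex of $[o,y]$ at distance $P^4$ from $o$, if there is one, cannot lie in $Z_sU$ for $s<P^2$. It lies in a later one with probability at most $LPe^{-P}$. This and the same argument for the reversed walk give (2).

By Hoeffding's inequality, all heights along the path are within $2PL^{2/3}$ of that of $o$, except with probability $2Le^{-L^{1/3}/2}$. A part of $\sigma$ without turns then has length at most $4PL^{2/3}$, which gives (3).
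\end{proof}

\subsection{Random relators in a regular action}

We call a graph $\delta$-hyperbolic if its triangles are $\delta$-slim and Gromov's four-point inequality holds with constant $\delta$. We use the small cancellation theorem of Gromov and Delzant in the following form, which is \cite[Prop.~6.23 and Thm 5.3]{DGO} applied to neighborhoods of the sets $O_j$.

\begin{thm}\label{thm:SC}
There is an absolute constant $C$ with the following property. Let $\Gamma$ act on a $\kappa$-hyperbolic graph, $\kappa\ge1$. For $1\le j\le m$, let $O_j$ be a $\kappa$-quasiconvex set on which $\langle w_j\rangle\le\Gamma$ acts with bounded quotient. Suppose that whenever $j\ne j'$ or $h\notin\langle w_j\rangle$, the set of points of $O_j$ within $C\kappa$ of $hO_{j'}$ has diameter at most $\Delta$. If every $w_j$ has stable translation length at least $C(\Delta+\kappa)$, then all nontrivial elements of the normal closure of $w_1,\dots,w_m$ are loxodromic.
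\end{thm}

In this subsection $\Gamma$ is any group with a homomorphism $F\to\Gamma$ and an action on a connected graph $Y$ with base vertex $o$. An \emph{$R$-gate} for a pair of vertices $(x,y)$ is an oriented path of length $2$ which has trivial stabilizer and is traversed by every geodesic from the $R$-ball around $x$ to the $R$-ball around $y$. For an integer $\tau$, call the action \emph{$\tau$-regular} if:
\begin{itemize}
\item[(R1)] $Y$ is $\tau$-hyperbolic, and every $x\in X$ moves $o$ by at most $\tau$;
\item[(R2)] $\PP(d(y,Z_so)\le s/\tau)\le e^{-s/\tau}$ for every vertex $y$ and every $s\ge\tau$;
\item[(R3)] for every integer $R\ge\tau$, the pair $(o,Z_{R^3}o)$ has an $R$-gate with probability at least $\frac12$.
\end{itemize}
A $\tau$-regular action is $\tau'$-regular for all $\tau'\ge\tau$.

Take independent walks of lengths $n_1,\dots,n_m$, with endpoints $w_1,\dots,w_m$. Repeat the steps of the $j$-th walk periodically in both directions. This gives a $\langle w_j\rangle$-invariant sequence $O_j$ of vertices $p_i=Z_io$, $i\in\Z$. The next proposition is a uniform version of the matching estimates of \cite{CM,MaS,MT}.

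\begin{prop}\label{prop:random}
Fix $m$ and $b$. Let the action be $\tau$-regular, with $\tau$ large in terms of $m$ and $b$, and let $\tau^{200}\le n_j\le\tau^b$ for all $j$. With probability at least $1-e^{-\tau/2}$ the following hold.
\begin{enumerate}
\item In each $O_j$ we have $d(p_i,p_{i'})\ge|i-i'|/(2\tau)-\tau$. Each finite stretch of $O_j$ is within Hausdorff distance $\tau^4$ of any geodesic joining its ends.
\item If $j\ne j'$ or $h\notin\langle w_j\rangle$, the set of points of $O_j$ within $\tau^5$ of $hO_{j'}$ has diameter at most $\tau^{190}$.
\item All nontrivial elements of the normal closure of $w_1,\dots,w_m$ in $\Gamma$ are loxodromic.
\end{enumerate}
\end{prop}
\begin{proof}
Part (3) follows from (1), (2) and Theorem \ref{thm:SC}, with $\kappa=\tau^4$. For (1) and (2) we discard polynomially many events, each of probability at most $2^{-\tau}$. Note that any $n_j$ consecutive steps of the $j$-th periodic walk are independent.

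\medskip\noindent\textbf{Step 1:} \emph{Quasi-geodesics and gates.}
By (R2), we may assume that $d(p_i,p_{i'})\ge|i-i'|/\tau$ whenever $\tau^2\le|i-i'|\le n_j$. A $(\lambda,C)$-quasi-geodesic in a $\delta$-hyperbolic space is within Hausdorff distance $92\lambda^2(C+\delta)$ of a geodesic with the same ends \cite{GS}. This gives (1) for stretches of at most $n_j$ steps.

Cut a longer stretch into parts of between $n_j/4$ and $n_j/2$ steps. Consecutive cut points are at least $\tau^{198}$ apart, and the Gromov products at the cut points are at most $\tau^4$. By the four-point inequality, the distances add up with a loss of at most $2\tau^4+2\tau$ at each cut point. This gives the inequality in (1), and \cite{GS} gives the rest.

By (R3), we may also assume, for $R=\tau^6$ and $R=\tau^{60}$, that any $\tau R^3$ consecutive steps contain a block of $R^3$ steps whose ends have an $R$-gate.

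\medskip\noindent\textbf{Step 2:} \emph{Independent parts do not match.}
Write $p_i=Z_io$ and $p'_i=Z_i'o$ for the points of $O_j$ and $O_{j'}$. We claim that we may assume the following.
\begin{quote}
$(\dagger)$ Let $h\in\Gamma$, and let $J$ be an interval of length $2\tau^{19}$. Suppose that for each $i\in J$ we are given $\varphi(i)$ with $d(p_i,hp'_{\varphi(i)})\le\tau^6$. Then $j=j'$, and for some $i\in J$ the number $\varphi(i)-i$ is within $\tau^{22}$ of a multiple of $n_j$.
\end{quote}
Suppose $(\dagger)$ fails. Choose $i_1<i_2<i_3$ in $J$, with $i_2-i_1=\tau^{18}$ and $i_3-i_2=\tau^8$, such that $(p_{i_1},p_{i_2})$ has a $\tau^6$-gate. By (1), the indices $i_a'=\varphi(i_a)$ span an interval of length at most $\tau^{21}$. Since $(\dagger)$ fails, this interval uses none of the steps between $i_2$ and $i_3$, even modulo the period.

There are polynomially many choices of six such indices modulo the periods. Fix one, and condition on all steps except those between $i_2$ and $i_3$. This determines $x=Z_{i_2}^{-1}p_{i_1}$ and the three points $x_a'=(Z'_{i_1'})^{-1}p'_{i_a'}$. Fix a $\tau^6$-gate $\theta$ for $(x,o)$ and a geodesic $\gamma'$ from $x_1'$ to $x_2'$.

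The element $g=Z_{i_2}^{-1}hZ'_{i_1'}$ takes $\gamma'$ to a geodesic which traverses $\theta$. As $\theta$ has trivial stabilizer, there are at most $|\gamma'|\le\tau^{22}$ possible $g$. For one of them, $gx_3'$ must be within $\tau^6$ of $Z_{i_2}^{-1}p_{i_3}$, which is the endpoint of an independent walk of $\tau^8$ steps. By (R2), this has probability at most $\tau^{22}e^{-\tau^7}$. The claim follows.

\medskip\noindent\textbf{Step 3:} \emph{Proof of (2).}
Suppose that two points of $O_j$ at distance more than $\tau^{190}$ are within $\tau^5$ of $hO_{j'}$. By (1) and the slimness of quadrilaterals, every $p_i$ between them is within $\tau^6$ of some $hp'_{\varphi(i)}$. Restrict $i$ to an interval $I$ of length $\tau^{182}$. By (1), $|\varphi(i+1)-\varphi(i)|\le\tau^8$, so $\varphi(i)-i$ varies by less than $n_j/3$ on $I$.

Apply $(\dagger)$ to the subintervals of $I$. We get $j=j'$, with the same multiple of $n_j$ every time. Multiply $h$ by a power of $w_j$ to make this multiple $0$. Then $d(p_i,hp_i)\le\tau^{24}$ for all $i\in I$, and we must show that $h=1$.

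Choose a block of $\tau^{180}$ steps in $I$ whose ends $x,y$ have a $\tau^{60}$-gate $\theta$, and a geodesic $\gamma$ from $x$ to $y$. For $|q|\le\tau^{30}$, the element $h^q$ moves $x$ and $y$ by at most $\tau^{54}$. So $h^{-q}\gamma$ traverses $\theta$, that is, $\gamma$ traverses $h^q\theta$. The signed offset from $h^q\theta$ to $h^{q+1}\theta$ along $\gamma$ is determined by the distances between their vertices, so it does not depend on $q$.

Suppose $h\ne1$. Then the offset is nonzero. So $g=h^{\tau^{30}}$ moves the middle vertex $v$ of $\theta$ by at least $\tau^{30}$, and by at most $|\gamma|\le\tau^{181}$.

By the definition of a gate, $v$ is at distance at least $\tau^{60}-1$ from $x$ and $y$. Hence the points of $\gamma$ within $\tau^{50}$ of $v$ are within $2\tau$ of $g\gamma$. Choose an interval $J$ of length $2\tau^{19}$ in the block whose points $p_i$ are within $\tau^{21}$ of $v$. Each of them is within $\tau^6$ of some $gp_{\psi(i)}$, and $d(p_i,p_{\psi(i)})$ differs from $d(v,gv)$ by at most $3\tau^{21}$. Therefore $\tau^{28}\le|\psi(i)-i|\le\tau^{184}$ for all $i\in J$. This contradicts $(\dagger)$ for $g$.
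\end{proof}

\subsection{Regularity of the tree and of its quotients}

We return to $\Gamma$ and $\T$ from Proposition \ref{prop:tree}. Let $w_1,\dots,w_m\in\Gamma$ be loxodromic elements whose normal closure $W$ acts freely on $\T$. We allow $m=0$. Suppose that for some integers $1\le\lambda\le\Lambda$:
\begin{itemize}
\item[(S1)] the axes of $w_j$ and $hw_{j'}h^{-1}$ share at most $\lambda$ edges, unless $j=j'$ and $h\in\langle w_j\rangle$;
\item[(S2)] the translation length of each $w_j$ lies between $100\lambda$ and $\Lambda$.
\end{itemize}
Put $Y=\T/W$. Call a geodesic of $\T$, and also its image in $Y$, \emph{thin} if it shares at most $10\lambda$ edges with each translate of each axis.

\begin{lem}\label{lem:ladder}
The graph $Y$ is $3\Lambda$-hyperbolic. Let $\pi=\alpha\sigma\beta$ be a path in $Y$ without backtracking, where $\alpha$ and $\beta$ are geodesics and $\sigma$ is thin of length more than $20\lambda$. Then every geodesic $\gamma$ with the same endpoints as $\pi$ traverses $\sigma$, except possibly its first and last $10\lambda$ edges.
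\end{lem}
\begin{proof}
Attach a $2$-cell to $Y$ for each $W$-orbit of translates of axes. Since $\pi_1Y=W$, the resulting complex is simply connected. By (S1), the interior arcs of reduced diagrams over it have length at most $\lambda$. We follow Strebel \cite{Str}. In a diagram which is a disc with at least two faces, Euler's formula gives
\begin{equation}\label{eq:curv}
\sum_{\text{faces}}(6-2e-i)\ge6,
\end{equation}
where $e$ and $i$ count the exterior and interior arcs of a face. Always $i\ge e$.

Suppose that the boundary is divided by at most three corners into sides, each of which is a geodesic or a subpath of $\pi$. An exterior arc within one side takes up at most $\frac12+\frac1{10}$ of the perimeter of its face. Call a face a \emph{corner face} if a corner is interior to one of its exterior arcs. A corner face contributes at most $3$ to \eqref{eq:curv}, and a face with $e\ge2$ contributes at most $0$. Any other face has $i\ge40$, so by \eqref{eq:curv} there are no other faces.

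If a face which is not a corner face had two exterior arcs on the same side, an innermost such pair would cut off a face with $e\le1$ and no corner. So every face meets two different sides. Simple geodesic bigons and triangles are therefore $\Lambda$-slim. Hence so are all geodesic triangles, which gives the first claim.

Now take a reduced diagram with boundary $\pi\gamma^{-1}$. A disc with at most one corner is impossible, by \eqref{eq:curv} or, for a single face, by the bound on exterior arcs. Neither path backtracks. So the diagram is a chain of edges and of discs with two corners.

In a disc of this chain with several faces, equality holds in \eqref{eq:curv}. Hence every face has one arc on $\pi$, one arc on $\gamma$, and at most two interior arcs. Its arc on $\pi$ has length at least $50\lambda-2\lambda$, so it is not contained in $\sigma$. It can therefore meet $\sigma$ only within $10\lambda$ of an end. The rest of $\sigma$ lies on no face, so $\gamma$ traverses it.
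\end{proof}

\begin{prop}\label{prop:regular}
Let $P$ and $L$ be as in Lemma \ref{lem:straight}, with $L\ge(P\Lambda)^{20}$. Suppose that $[o,Z_Lo]\subset\T$ is thin with probability at least $1-e^{-P/2}$. Then the action of $\Gamma/W$ on $Y$ is $L^{20}$-regular. In particular, taking $m=0$, $\Lambda=1$ and $L=P^{20}$, the action of $\Gamma$ on $\T$ is $P^{400}$-regular.
\end{prop}
\begin{proof}
Put $\tau=L^{20}$ and $r=P^4+23\Lambda$. Condition (R1) follows from Lemma \ref{lem:ladder}.

Given vertices $y,y'$ of $Y$, lift geodesics $[o,y]$ and $[o,y']$ to $\T$ and apply Lemma \ref{lem:straight}. With probability at least $1-2e^{-P/2}$, its conclusions hold and $\sigma=[o,Z_Lo]$ is thin. Call this the good event. On it $|\sigma|\ge100r$. Remove the backtracking from $[y,o]\cdot\sigma\cdot Z_L[o,y']$ and apply Lemma \ref{lem:ladder}. We find that every geodesic from $y$ to $Z_Ly'$ traverses the path $\sigma^-$ obtained from $\sigma$ by removing $P^4+10\lambda$ edges at each end.

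For (R2), take $y'=o$. On the good event, $d(y,Z_Lo)-d(y,o)\ge|\sigma|-3r\ge2$. This difference is always at most $L^2$ in absolute value, so its expectation is at least $1$, for every $y$. Apply Azuma's inequality to $q=\lfloor s/L\rfloor$ blocks of $L$ steps. It gives
\[
\PP\big(d(y,Z_so)\le q/2-L^2\big)\le e^{-q/(32L^4)},
\]
which implies (R2).

For (R3), split $R^3$ steps into a middle block of $L$ steps and two outer blocks of at least $R^3/3$ steps. After a translation, the pair in question is $(y,Z_Ly')$, where $y$ and $y'$ are independent of $Z_L$. By (R2), with probability at least $\frac12$ the good event occurs and $d(o,y),d(o,y')\ge2R$.

Let $a$ be the first vertex of $\sigma^-$, and let $d(y,y_1)\le R$. Suppose that a geodesic from $y_1$ to $a$ ends by running backwards along $\sigma^-$ from a vertex $a'$. Then the Gromov products at $a$ satisfy
\[
(y_1,a')_a=d(a,a'),\qquad(y,a')_a=0,\qquad(y,y_1)_a\ge R-r>3\Lambda.
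\]
By the four-point inequality, $d(a,a')\le3\Lambda$. The same holds at the other end of $\sigma^-$. Applying Lemma \ref{lem:ladder} again, we see that every geodesic between the two $R$-balls traverses the middle third of $\sigma$.

This middle third contains a turn. Since $\T\to Y$ is a covering with group $W$, an element of $\Gamma/W$ which fixes the image of the turn lifts to an element of $\Gamma$ which fixes the turn, and so is trivial. Thus the image of the turn is an $R$-gate.
\end{proof}

\subsection{Proof of Proposition \ref{prop:neg}}

\begin{thm}\label{thm:quot}
There is $a=a(k)\ge1$ such that for every integer $b\ge1$ there are $c,C>0$, depending only on $k$ and $b$, with the following property. Let $G$ be given by the generators $X$ and at most $k-2$ relators of total length $\ell$. Let $s\ge(\ell+2)^a$ be an integer, and let $G_1$ be the quotient of $G$ by $m\le k$ independent random words with lengths in $[s,s^b]$. With probability at least $1-Ce^{-s^c}$:
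\begin{enumerate}
\item $G_1$ is infinite, and
\item for every $n\ge s^C$, the quotient of $G_1$ by a further random word of length $n$ is finite with probability at most $Ce^{-n^c}$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $s$ is large in terms of $k$ and $b$. By Lemma \ref{lem:transfer}, we may replace the words by walks with lengths in $[s,8s^b]$ and endpoints $w_1,\dots,w_m$. This multiplies the probability of failure by a polynomial in $s$. Put
\[
P=\lfloor s^{1/80000}\rfloor,\qquad\tau=P^{400},\qquad\lambda=2\tau^{190},\qquad\Lambda=8Ps^b,\qquad L=(P\Lambda)^{20}.
\]
For suitable $a$ we have $P\ge(\ell+2)^{3c_0}$. The action on $\T$ is then $\tau$-regular by Proposition \ref{prop:regular}.

Add an auxiliary walk of length $L$, and apply Proposition \ref{prop:random} to all $m+1$ walks. By Markov's inequality, outside an event of probability $e^{-\tau/4}$ for the first $m$ walks, its conclusions hold with conditional probability at least $1-e^{-\tau/4}$. Fix $m$ walks outside this event.

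Their normal closure $W$ acts freely on $\T$. So the element $u$ of Proposition \ref{prop:tree}(4) has infinite order in $\Gamma/W$, and hence in $G_1$. This proves (1).

The axis of $w_j$ lies within $\tau^4$ of $O_j$, and its translation length lies between $\tau^{198}$ and $\Lambda$. So (S1) and (S2) hold. Likewise, the geodesic of the auxiliary walk is thin with probability at least $1-e^{-\tau/4}$. By Proposition \ref{prop:regular}, the action on $\T/W$ is $L^{20}$-regular.

If $C$ is large and $n\ge s^C$, this action is $\tau'$-regular for $\tau'=\lfloor n^{1/200}\rfloor$. Apply Proposition \ref{prop:random} to one walk with length in $[n,8n]$. Except with probability $e^{-\tau'/2}$, all nontrivial elements in the normal closure of its endpoint are loxodromic. Then $u$, which fixes $o$, still has infinite order in the quotient. Lemma \ref{lem:transfer} now gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
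If the group is trivial, the matrix of exponent sums has determinant $\pm1$. For fixed $r_1,\dots,r_{k-1}$, the determinant is a homomorphism $F\to\Z$ evaluated at $r_k$. By Lemma \ref{lem:llt},
\begin{equation}\label{eq:det}
\PP(\text{trivial}\mid r_1,\dots,r_{k-1})=O(n_k^{-1/2}).
\end{equation}

Let $j\in\{0,\dots,k-2\}$ be the largest index with $n_{j+1}\ge(n_1+\dots+n_j+2)^a$. If there is none, then $n_{k-1}$ is bounded in terms of $k$, and \eqref{eq:det} suffices. Otherwise put $s=n_{j+1}\ge2$. Since $n_{i+1}<(kn_i+2)^a$ for $j<i\le k-2$, we have $n_{k-1}\le s^b$ for some integer $b=b(k)$. Condition on $r_1,\dots,r_j$, and let $c,C$ be the constants of Theorem \ref{thm:quot} for this $b$.

Suppose $n_k\ge s^C$. Apply the theorem to $r_{j+1},\dots,r_{k-1}$, with $r_k$ as the further word. The group is finite with probability $O(e^{-s^c}+e^{-n_k^c})$. The first exceptional event does not involve $r_k$, so by \eqref{eq:det} the group is trivial with probability $O(e^{-s^c}n_k^{-1/2}+e^{-n_k^c})$.

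Suppose $n_k<s^C$. Apply part (1) of the theorem to $r_{j+1},\dots,r_k$, with $\lceil C\rceil$ in place of $b$. The group is finite with probability $O(e^{-s^{c'}})$ for some $c'>0$, and this is $O(e^{-s^{c'}/2}n_k^{-1/2})$.

Since $s\ge n_{k-1}^{1/b}$, both cases give the required bounds.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{ques}
Fix $n\ge2$. Is $\langle a,t\mid ta^nt^{-1}=a^{n+1},\,w\rangle$ Andrews--Curtis trivial for almost all long words $w$ in which $t$ has exponent sum $\pm1$?
\end{ques}

By Corollary \ref{cor:AC}, a negative answer for a single $n$ would make counterexamples a positive proportion of $T_{2,N}$ for infinitely many $N$.

\begin{ques}
What is the growth rate if one bounds the length of each relator by $n$, instead of fixing the total length? For $k=2$, is the number of presentations of the trivial group $3^{n+o(n)}$?
\end{ques}

\begin{ques}
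Does Theorem \ref{thm:generic}(1) hold with an exponential tail? What are the numerical values of $c_{2,0}$ and $c_{2,1}$, and what share of them comes from primitive words?
\end{ques}

\end{document}
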